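# Approximation of Green's Currents by Calibrated Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson described the $\phi$-convex hull of a compact set in a strictly $\phi$-convex manifold by means of $\phi$-positive Green's currents. We show that in Kähler, special Lagrangian, associative, coassociative and Cayley geometry, each of these currents is a limit of Green's currents of smooth $\phi$-submanifolds with boundary. The submanifolds can be taken to be immersed balls, and in the last four geometries embedded balls. Hulls are therefore described by calibrated balls, as polynomial hulls are by Poletsky's discs. We also prove the corresponding formula for $\phi$-plurisubharmonic envelopes, with no convexity assumption on the manifold. Examples show that the results fail for a general parallel calibration.

**Table of Contents**

1. Introduction.
2. Green's Measures and Sweeping.
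3. Duality with $\phi$-Submanifolds.
4. Sweeping in Kähler Geometry.
5. Attaching Many Discs.
6. Sweeping in the Special Geometries.
7. Embedded Balls.
8. Examples.

Appendix: The Poisson–Jensen Inequality.

## 1. Introduction.

Let $\phi$ be a parallel calibration of degree $p$ on a riemannian $n$-manifold $X$, and let $\pi:G(\phi)\to X$ be the bundle of $\phi$-planes. For smooth $f$ put
$$Lf(\xi)=(dd^\phi f)(\xi)=\operatorname{tr}_\xi \operatorname{Hess} f,\qquad \xi\in G(\phi).$$
We recall some terms from [HL$_2$], [HL$_3$]. The function $f$ is (strictly) **$\phi$-plurisubharmonic** if $Lf\ge0$ ($Lf>0$). The **hull** $\widehat K$ of a compact set $K$ consists of the points where $f\le\sup_Kf$ for all $\phi$-plurisubharmonic $f$. The manifold is **strictly $\phi$-convex** if it has a strictly $\phi$-plurisubharmonic exhaustion. A **Green's current** with pole $x$ is a compactly supported $\phi$-positive current $T$ such that
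$$\partial_\phi\partial T=\mu-[x]$$
for a probability measure $\mu$, where $\partial_\phi\partial$ is the adjoint of $dd^\phi$. Harvey and Lawson extended the duality of Duval and Sibony [DS] as follows.

**Theorem 1.1.** ([HL$_3$, Theorem 3.8 and Lemma 3.2]) *Let $X$ be strictly $\phi$-convex, $K$ compact and $x\notin K$. Then $x\in\widehat K$ exactly when some Green's current with pole $x$ has $\mu$ supported in $K$. Such a current is supported in $\widehat K$.*

The model for a Green's current is $G_M[M]$, where $M$ is a compact $\phi$-submanifold with boundary and $G_M$ is its Green's function with pole $x$. In that case $\mu$ is the harmonic measure $\mu_M$. We call such an $M$, connected and possibly immersed, a **$\phi$-domain centered at $x$**. The current in Theorem 1.1 comes from the Hahn–Banach Theorem, which produces no submanifold. The purpose of this paper is to produce the submanifolds.

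Call $(X,\phi)$ **classical** if it is one of the following:

- a Kähler manifold with $\phi=\omega^k/k!$, $k\geq1$;
- a Calabi–Yau manifold of complex dimension $p\ge3$, with the special Lagrangian calibration $\operatorname{Re}\Theta$;
- a torsion-free $G_2$-manifold with the associative or the coassociative calibration;
- a torsion-free $\mathrm{Spin}(7)$-manifold with the Cayley calibration.

The four geometries after the Kähler case are called **special**. Special Lagrangian surfaces belong to the Kähler case, by a change of complex structure. Completeness is never assumed.

### Approximation and hulls.

**Theorem 3.2.** *Let $(X,\phi)$ be classical, and let $T$ be a Green's current with $\partial_\phi\partial T=\mu-[x]$. Let $\Omega$ be any neighborhood of $\{x\}\cup\operatorname{supp}T$ which carries a strictly $\phi$-plurisubharmonic function. Then there are $\phi$-domains $M_j\subset\Omega$, centered at $x$, with*
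$$G_{M_j}[M_j]\to T\qquad\text{and}\qquad\mu_{M_j}\to\mu .$$

This gives a geometric form of Theorem 1.1.

**Corollary 3.3.** *Let $(X,\phi)$ be classical and strictly $\phi$-convex, $K$ compact, and $\Omega\Subset X$ a neighborhood of $\widehat K$. Then $x\in\widehat K$ if and only if there are $\phi$-domains $M_j\subset\Omega$, centered at $x$, with $\mu_{M_j}\{\operatorname{dist}(\cdot,K)<1/j\}>1-1/j$.*

### Envelopes.

Convexity can be dropped altogether if one uses upper semicontinuous $\phi$-plurisubharmonic functions (see §3).

**Theorem 3.4.** *Let $(X,\phi)$ be classical and $v:X\to[-\infty,\infty)$ upper semicontinuous. Then the largest $\phi$-plurisubharmonic minorant of $v$ is*
$$x\mapsto\inf\Big\{\int v\,d\mu_M:\ M\text{ is a $\phi$-domain centered at }x\Big\}.$$

The resulting description of hulls on an arbitrary classical manifold is Corollary 3.5.

### Balls and counterexamples.

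In all of these statements the $\phi$-domains may be taken diffeomorphic to closed balls. In the special geometries they may be taken to be **embedded** closed balls (§7).

Section 8 shows that the strictly $\phi$-plurisubharmonic function in Theorem 3.2 is needed, and that Corollary 3.3 is false for the quaternionic calibration. It also shows that, in the Kähler case, one cannot ask for all of $\partial M_j$ to be near $K$. We do not decide this last point in the special geometries.

### Earlier work and method.

For holomorphic discs the envelope formula is due to Poletsky [P] and Bu–Schachermayer [BS]. It was extended to complex manifolds by Lárusson–Sigurdsson [LS] and Rosay [R]. Wold [W] obtained Duval–Sibony currents as limits of Green's currents of discs. Drinovec Drnovšek and Forstnerič [DF] proved analogues for minimal discs and null discs. These results all concern surfaces. For the euclidean volume form, the relation between Jensen and harmonic measures is studied in [CR] and [HN]. We know of no earlier result of this kind with $3\le p<n$.

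The duality argument of §3 follows the scheme of Edgar [E] and [BS]. The new ingredient is a substitute for the Riemann–Hilbert problem. In the Kähler case it comes from Bishop's special polyhedra. In the special geometries we join many discs to a given $\phi$-domain by small handles, in the "crushed ice" regime of [RT]. Each handle turns the tangent plane only slightly and transmits only a fraction of the harmonic measure. However, the angle and the fraction do not depend on the domain, so the construction can be iterated.

*Note.* Measures are positive, and their convergence is weak convergence. Except in §8, $(X,\phi)$ is classical.

## 2. Green's Measures and Sweeping.

It is convenient to record tangent planes by working with measures on $G(\phi)$.

**Definition 2.1.** A **$\phi$-domain** is a compact connected $p$-manifold $M$ with non-empty smooth boundary, lying in an open manifold $M'$, together with a calibrated immersion $\iota:M'\to X$ and a point $o\in\operatorname{int}M$. Its **center** is $\iota(o)$.

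Let $G_M\ge0$ and $m_M$ be the Green's function and harmonic measure of $M$ at $o$, and put $\mu_M=\iota_*m_M$. The Gauss map carries $G_M\,d\mathrm{vol}$ to a measure $T_M$ on $G(\phi)$. We also use it to regard $m_M$ as a measure on $G(\phi)$, and to pull functions back to $M$. Then
$$T_M(\alpha)+m_M(\psi)=w(o),\qquad\text{where } -\Delta w=\alpha,\quad w|_{\partial M}=\psi. \tag{2.1}$$

**Definition 2.2.** A **Green's measure** with pole $x$ is a compactly supported measure $T$ on $G(\phi)$ such that, for some probability measure $\mu_T$,
$$T(Lf)=\mu_T(f)-f(x)\qquad\text{for all } f\in C^\infty(X).$$

Since $\phi$-domains are minimal, $T_M$ is a Green's measure. The tangent $p$-vector of a $\phi$-positive current lies almost everywhere in the convex hull of $G(\phi)$. By measurable selection, every Green's current therefore equals $\int\xi\,dT(\xi)$ for a Green's measure $T$ lying over its support.

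Fix an open set $\Omega\Subset X$. For $x\in\Omega$ let $\mathcal C_x$ be the closure of the set of all $T_M$, with $M$ mapped into $\Omega$ and centered at $x$. In the Kähler case we admit here only strongly pseudoconvex $M$. By this we mean that $M=\{\varrho\le0\}$ for a defining function $\varrho$ which is strictly plurisubharmonic near $M$. The elements of $\mathcal C_x$ are Green's measures, and $\mu_T$ depends continuously on $T$.

**Definition 2.3.** A **disc family** over an open set $U\subset\Omega$ is a $C^\infty$-continuous family of embedded $\phi$-domains $N_y\subset\Omega$, $y\in U$, where $N_y$ is a ball centered at $y$. It is **subordinate** to $V\subset G(\phi)$ if all its tangent planes lie in $V$. We write $T_y,m_y,\mu_y$ for the measures of $N_y$.

If $T$ is a Green's measure and $\nu\le\mu_T$ has compact support in $U$, the **sweep** of $T$ by $\nu$ is the Green's measure
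$$T'=T+\int T_y\,d\nu(y),\qquad\text{for which}\qquad \mu_{T'}=\mu_T-\nu+\int\mu_y\,d\nu(y). \tag{2.2}$$

**Theorem 2.4. (The Sweeping Theorem).** *Let $V\subset\pi^{-1}(\Omega)$ be open and $y_0\in\pi(V)$. There is a disc family over a neighborhood of $y_0$, subordinate to $V$, whose sweeps preserve every $\mathcal C_x$.*

This is proved in §§4–6. Shrinking a disc to its center shows that $0\in\mathcal C_x$.

**Remark 2.5.** It suffices to sweep $T=T_M$ by $\nu=\chi\mu_T$, with $\chi\in C_c(U)$ and $0\le\chi\le1$. Indeed, for fixed $\chi$ this sweep is continuous in $T$, and a general $\nu$ is a limit in total variation of measures $\chi\mu_T$.

## 3. Duality with $\phi$-Submanifolds.

In this section the main results are deduced from the Sweeping Theorem.

Let $u$ be upper semicontinuous and $\alpha\in C(G(\phi))$. We write $Lu+\alpha\ge0$ if $L\psi+\alpha\ge0$ on $\pi^{-1}(y)$ whenever a smooth $\psi$ touches $u$ from above at $y$. When $\alpha=0$ we call $u$ $\phi$-plurisubharmonic, and we allow $u\equiv-\infty$. As usual for viscosity subsolutions, this class is closed under maxima and decreasing limits.

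The Appendix shows that a bounded $u$ with $Lu+\alpha\ge0$ on $\Omega$ satisfies
$$u(x)\le T(\alpha)+\mu_T(u) \tag{3.1}$$
for every Green's measure supported over $\Omega$ with pole $x\in\Omega$. By truncation, (3.1) with $\alpha=0$ holds for all $\phi$-plurisubharmonic $u$.

Let $\mathcal L_x$ be the set of Green's measures obtained from $T=0$, $\mu_T=[x]$, by finitely many sweeps along families given by Theorem 2.4. Then $\mathcal L_x\subset\mathcal C_x$. Moreover $\mathcal L_x$ is convex. To obtain $\lambda T+(1-\lambda)T'$, perform the sweeps leading to $T$ with each $\nu$ multiplied by $\lambda$, and then those leading to $T'$ with each $\nu$ multiplied by $1-\lambda$.

**Lemma 3.1.** *Let $\alpha\in C(G(\phi))$ and $v\in C(X)$. There is an upper semicontinuous $u\le v$ on $\Omega$, with $Lu+\alpha\ge0$, such that:*

(i) *$u(x)\ge I(x):=\inf_{T\in\mathcal L_x}\{T(\alpha)+\mu_T(v)\}$ for all $x\in\Omega$;*

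(ii) *$u\ge\psi$ for every smooth $\psi\le v$ on $\Omega$ with $L\psi+\alpha\ge0$.*

**Proof.** By Theorem 2.4 and second countability, there is a sequence of families $N^i_y$, $y\in U_i$, and of functions $\chi_i\in C_c(U_i)$, $0\le\chi_i\le1$, with the following property. For each open $V\subset\pi^{-1}(\Omega)$ and $y\in\pi(V)$, some family subordinate to $V$ has $\chi_i(y)=1$. Let each term of the sequence be repeated infinitely often. Define continuous functions by $v_0=v$ and
$$v_i(y)=v_{i-1}(y)+\chi_i(y)\min\{0,\ T^i_y(\alpha)+\mu^i_y(v_{i-1})-v_{i-1}(y)\}.$$
They decrease to an upper semicontinuous function $u$.

We claim that $T(\alpha)+\mu_T(v_i)\ge I(x)$ for all $T\in\mathcal L_x$. Let $T'$ be the sweep of $T$ by the restriction of $\chi_i\mu_T$ to the set where the minimum is negative. By (2.2),
$$T(\alpha)+\mu_T(v_i)=T'(\alpha)+\mu_{T'}(v_{i-1}),$$
so the claim follows by induction. Taking $T=0$ gives (i). Statement (ii) follows by induction from the identity
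$$T^i_y(\alpha)+\mu^i_y(\psi)=\psi(y)+T^i_y(L\psi+\alpha). \tag{3.2}$$

By monotone convergence, $u(y)\le T^i_y(\alpha)+\mu^i_y(u)$ whenever $\chi_i(y)=1$. Suppose $\psi$ touches $u$ from above at $y$, and $L\psi+\alpha<0$ at some plane over $y$. Choose a neighborhood $V$ of this plane on which $L\psi+\alpha<0$, with $u\le\psi$ on $\pi(V)$. For the corresponding family, (3.2) gives $u(y)<\psi(y)$, a contradiction. ∎

**Theorem 3.2.** *Let $T$ be a Green's current with $\partial_\phi\partial T=\mu-[x]$, and let $\Omega$ be a neighborhood of $\{x\}\cup\operatorname{supp}T$ carrying a strictly $\phi$-plurisubharmonic function. Then $G_{M_j}[M_j]\to T$ and $\mu_{M_j}\to\mu$ for some $\phi$-domains $M_j\subset\Omega$ centered at $x$.*

**Proof.** Replace $\Omega$ by a relatively compact smaller neighborhood, and represent $T$ by a Green's measure. It suffices to show that $T\in\overline{\mathcal L_x}$.

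If not, the Hahn–Banach Theorem gives a continuous $\alpha$ with $T(\alpha)<I(x)$, where $v=0$. A large multiple of the strictly $\phi$-plurisubharmonic function, minus a constant, is a competitor in Lemma 3.1(ii). Hence $u$ is bounded, and (3.1) gives
$$I(x)\le u(x)\le T(\alpha)+\mu(u)\le T(\alpha),$$
a contradiction. ∎

**Corollary 3.3.** *Let $X$ be strictly $\phi$-convex and $\widehat K\subset\Omega\Subset X$. Then $x\in\widehat K$ if and only if there are $\phi$-domains $M_j\subset\Omega$, centered at $x$, with $\mu_{M_j}\{\operatorname{dist}(\cdot,K)<1/j\}>1-1/j$.*

**Proof.** If $x\in K$, use small discs. If $x\in\widehat K-K$, combine Theorems 1.1 and 3.2. Conversely, given the $M_j$, every smooth $\phi$-plurisubharmonic $f$ satisfies $f(x)\le\limsup\mu_{M_j}(f)\le\sup_Kf$. ∎

**Theorem 3.4.** *For any upper semicontinuous $v$ on $X$, the function $u(x)=\inf_M\mu_M(v)$, taken over the $\phi$-domains centered at $x$, is the largest $\phi$-plurisubharmonic minorant of $v$.*

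**Proof.** By (3.1), every such minorant is at most $u$. Choose continuous $v^i\downarrow v$ and open sets $\Omega_i\Subset X$ increasing to $X$. Let $u^i$ be the function of Lemma 3.1 for $\Omega_i$, $v^i$ and $\alpha=0$. Part (i) of that lemma, the inclusion $\mathcal L_x\subset\mathcal C_x$, and (3.1) give
$$u^i(x)=\inf_{M\subset\Omega_i}\mu_M(v^i).$$
Thus $u^i\downarrow u$. It follows that $u$ is $\phi$-plurisubharmonic and $u\le v$. ∎

**Corollary 3.5.** *For a compact set $K$ and a point $x$ in any classical $(X,\phi)$, the following are equivalent.*

(i) *$u(x)\le\sup_Ku$ for every upper semicontinuous $\phi$-plurisubharmonic $u$ which is bounded above on $X$.*

(ii) *For each open $U\supset K$ and $\epsilon>0$, some $\phi$-domain centered at $x$ has $\mu_M(U)>1-\epsilon$.*

**Proof.** For (i)$\Rightarrow$(ii), apply Theorem 3.4 to $v=-\mathbf 1_U$. The converse follows from (3.1). ∎

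## 4. Sweeping in Kähler Geometry.

Here we prove Theorem 2.4 for $\phi=\omega^k/k!$. Three facts from complex analysis are used.

(a) If $M$ is a holomorphically convex compact set in a Stein manifold of dimension $k$, there is a holomorphic map $h$ from that manifold to $\mathbf C^k$ such that $M$ lies in a relatively compact union $P$ of components of $\{\|h\|<1\}$. Here $\|h\|=\max|h_i|$. ([B], [GR, VII.C].)

(b) If $\iota:M'\to X$ is holomorphic and $M'$ is Stein, there is a holomorphic map $\Psi$ from a neighborhood of the zero section of $\iota^*TX$ to $X$, with $\Psi(a,0)=\iota(a)$ and fiber derivative the identity there. ([S], [F, Ch. 3].)

(c) On a smooth strongly pseudoconvex domain in a Stein manifold, $\bar\partial$ has a linear solution operator on closed bundle-valued $(0,1)$-forms which is bounded in the sup norm. ([HeL].)

Choose a holomorphic chart at $y_0$ in which $\mathbf C^k\times0$ belongs to $V$. Set $N_y=\{y+(w,0):|w|\le r\}$ for $y\in U$. We take $r<1$ and $U$ so small that the discs of radius $3r$ stay in a compact part of the chart and have tangent planes in a compact part of $V$.

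Let $M=\{\varrho\le0\}$ be strongly pseudoconvex. We may assume that $M'$ is Stein and $\varrho$ is strictly plurisubharmonic on it. Since $m_M$ has no atoms, Remark 2.5 reduces the theorem to the following.

**Proposition 4.1.** *If $\Sigma\subset\partial M$ is open with smooth boundary and $\iota(\overline\Sigma)\subset U$, then $T_M+\int_\Sigma T_{\iota(a)}\,dm_M(a)\in\mathcal C_x$.*

**Proof.** Choose a smooth $b\ge0$ with compact support in $\iota^{-1}(U)-\{o\}$, positive on $\Sigma$, with $\partial M\cap\operatorname{supp}b=\overline\Sigma$. Take it so small that $\varrho-b$ is strictly plurisubharmonic. Cover $M'$ by open sets $A$ and $B$ with $\overline A\cap\operatorname{supp}b=\emptyset$ and $B\Subset\iota^{-1}(U)-\{o\}$.

*Step 1. The maps.* Fix a small $\epsilon>0$ and apply (a) in $\{\varrho<\epsilon\}$. After multiplying $h$ by a constant slightly larger than $1$, we still have $\|h\|<1$ on $M$, and
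$$Y=\{a\in P:\ \|h\|\le1,\ \varrho\le b\}$$
is compact. It has a basis of strongly pseudoconvex neighborhoods. Since $Y\cap\overline A\subset M$, one of them, $Y'$, has $\|h\|<1$ on $\overline{Y'}\cap\overline A$. Thus $w_N=(h_1^N,\dots,h_k^N)$ tends to $0$ uniformly on $Y'\cap A$ and near $M$.

We now use the standard gluing of Oka theory (cf. [F]). By (c) and a partition of unity, each bounded holomorphic section $c$ of $\iota^*TX$ on $Y'\cap A\cap B$ splits as $c=v_A-v_B$. The terms are holomorphic on $Y'\cap A$ and $Y'\cap B$, and are bounded linear functions of $c$. Subtracting a global section from both, we arrange $v_A(o)=0$.

Over $B$ write $\Psi(a,v)=\iota(a)+v+q(a,v)$, with $q=O(|v|^2)$. For large $N$ the contraction principle solves $c+q(v_A)=(w_N,0)$, and $c\to0$ as $N\to\infty$. Hence
$$\iota_N=\Psi(v_A)\ \text{ on }A,\qquad \iota_N=\iota+v_B+(w_N,0)\ \text{ on }B$$
defines a holomorphic map from $Y'\cap\{|w_N|<2r\}$ to $\Omega$, with $\iota_N(o)=x$. Write $Y$ as the union of compact sets $Y_A\subset A$ and $Y_B\subset B$. On these sets $v_A$ and $v_B$ tend to $0$ with all derivatives. Below, $C$ is independent of $\epsilon$ and $N$, provided $N$ is large in terms of $\epsilon$.

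*Step 2. The domains.* Let $W$ be the component of $\{a\in P:\varrho<b,\ |w_N|<r\}$ containing $\operatorname{int}M$. By Cartan's Theorem A there is a holomorphic function $g$ near $\overline W$, with $g(o)=1$, which vanishes wherever $\iota_N$ fails to be an immersion. Exhaust the Stein manifold $W-\{g=0\}$ by strongly pseudoconvex domains, and give them the metric induced by $\iota_N$.

The Kähler Laplacian is a trace of the Levi form, so $\Delta(\varrho+|w_N|^2)\ge1/C$. Therefore the Green's functions of these domains increase to a function $G_N$ with integral at most $C$, and $G_N\,d\mathrm{vol}$ defines an element of $\mathcal C_x$. Their harmonic measures subconverge to a measure $m_N$. Each of them gives $\log|g|$ a non-negative integral, so $m_N$ does not charge $\{g=0\}$ and is carried by $\partial W$.

Let $G'$ and $m'$ be the Green's function and harmonic measure of $(M,\iota_N)$. They converge to those of $(M,\iota)$. Since $\{g=0\}$ is polar in $M$, the measure $S=(G_N-G')\,d\mathrm{vol}$ is positive. For smooth $\psi(a,w)$, evaluated at $w=w_N(a)$, we have
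$$S(\Delta\psi)=m_N(\psi)-m'(\psi). \tag{4.1}$$

*Step 3. The limit.* Let $\lambda$ be the norm of the differential of the inclusion of $W-\{g=0\}$, with its induced metric, into $M'$ with a fixed metric. Then $\Delta\varrho\ge\lambda^2/C$, and (4.1) gives $S(\lambda^2)\le C\epsilon$.

Given a smooth $\alpha$ on $G(\phi)$, choose a smooth $\psi$ such that, for $a\in\overline B$, the function $\psi(a,\cdot)$ solves $-\Delta\psi=\alpha$ on $N_{\iota(a)}$ with zero boundary values. On $Y_B$ we have $d\iota_N=(dw_N,0)+O(\lambda)$, while on $Y_A$ we have $\lambda\ge1/C$. Hence $|\Delta\psi+\alpha|\le C(\lambda+\lambda^2)+o(1)$ on $W-\{g=0\}$, and
$$S(\alpha)=m'(\psi)-m_N(\psi)+O(\sqrt\epsilon)+o(1).$$

Let $N\to\infty$ and then $\epsilon\to0$. The images of $m_N$ in $M'\times\mathbf C^k$ subconverge to a measure $m_\infty$ on $\partial M\times\{|w|\le r\}$. Functions of $a$ alone have Laplacian $O(\lambda^2)$, so by (4.1) $m_\infty$ projects to $m_M$.

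Near a point of $\Sigma$ we eventually have $\varrho<\epsilon<b$ on $\overline W$. Thus over $\Sigma$ the measure $m_\infty$ lives on $|w|=r$, where $\psi=0$. Near a point of $\partial M-\overline\Sigma$ we have $\overline W\subset M$, so there $m_\infty$ lives on $w=0$. Consequently
$$S(\alpha)\to\int_\Sigma\psi(a,0)\,dm_M=\int_\Sigma T_{\iota(a)}(\alpha)\,dm_M.\qquad∎$$

## 5. Attaching Many Discs.

In this section and the next the geometry is special, so $p\ge3$. We begin with the local description from [HL$_1$] and [Mc].

Fix $\xi_0\in G(\phi)$. Choose coordinates $z=(t,u)\in\mathbf R^p\times\mathbf R^{n-p}$, centered and orthonormal at $\pi(\xi_0)$, with $\xi_0=\mathbf R^p$. In the special Lagrangian case take Darboux coordinates, so that $u(t)$ is a 1-form, which we require to be closed. A $C^1$-small graph is then calibrated exactly when it solves a smooth equation $f(t,u,\nabla u)=0$. Let $D$ be the constant coefficient operator obtained by differentiating $f$ in its last variable at the origin.

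- In the associative and Cayley cases, $f$ has values in $\mathbf R^4$ and $D$ is a Dirac operator.
- In the special Lagrangian case, $f$ is the pull-back of $\operatorname{Im}\Theta$ and $D=\operatorname{div}$.
- In the coassociative case, $f$ is the pull-back of the $G_2$ three-form and $D=d:\Lambda^2_+\to\Lambda^3$.

A **field** is a section of the domain bundle of such an operator, required to be exact in the special Lagrangian case. A **source** is a section of the target bundle, required to be exact in the coassociative case. Both $f$ and $D$ send fields to sources. Unless stated otherwise, fields are of class $C^{1,\beta}$ and sources of class $C^{0,\beta}$, with $\beta=1/8$.

With suitable inner products, $D^*D=-\Delta$ on fields and $DD^*=-\Delta$ on sources. Let $\Gamma$ be the Newton kernel and put $Pg=D^*(\Gamma*g)$. Then $DPg=g$ and $PDu=u$ for compactly supported sources $g$ and fields $u$.

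Let $B$ be the closed unit ball in $\mathbf R^p$, with variable $\tau$. Let $\mathcal J$ be the space of fields $h$ on $B$ with $Dh=0$, and put
$$H_\pm=\{1\le|\tau|\le2,\ \pm\tau_1\ge-\tfrac12\}.$$

**Lemma 5.1.** (a) *On $B$ the operator $D$ has a bounded right inverse $R$. Thus $\Pi=I-RD$ projects the fields on $B$ onto $\mathcal J$.*

(b) *There are bounded linear maps $S_\pm$, from $\mathcal J$ to sources supported in $H_\pm$, with $P(S_+h-S_-h)=h$ on $B$.*

**Proof.** Sources on $B$ have a bounded linear extension $\mathcal E$ to sources supported in $|\tau|\le2$. This needs proof only for closed forms $\sigma$, and we allow any positive degree. Extend $\sigma$ across the sphere by $3r_1^*\sigma-2r_2^*\sigma$, where $r_i$ is the radial map taking radius $1+\lambda$ to $1-i\lambda$. The result $\tilde\sigma$ is $C^{0,\beta}$ and closed. The radial homotopy formula gives a $C^{0,\beta}$ primitive $\kappa$. For a cutoff $\zeta$ equal to $1$ on $B$, set $\mathcal E\sigma=d(\zeta\kappa)=\zeta\tilde\sigma+d\zeta\wedge\kappa$. Now $R=P\mathcal E$ proves (a).

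For (b), extend $h$ linearly to a field $\tilde h$ supported in $|\tau|\le2$. Then $g=D\tilde h$ is supported in $H_+\cup H_-$, and $Pg=\tilde h$. Let $\chi$ be smooth, equal to $0$ for $\tau_1\le-\frac12$ and to $1$ for $\tau_1\ge\frac12$. Put $S_+h=\chi g$ and $S_-h=S_+h-g$.

In the coassociative case the definition of $S_+$ must be changed to keep it closed. The 2-form $\sigma=\tilde h-\mathcal Eh$ is supported in $H_+\cup H_-$ and has $d\sigma=g$. Take $S_+h=d(\chi\sigma)=\chi g+d\chi\wedge\sigma$. ∎

Now let $M$ be a $\phi$-domain. Choose an immersed tubular neighborhood, symplectic in the special Lagrangian case. Its fibers need not be orthogonal to $M$. The graph of a small field $u$ is calibrated exactly when it solves a first order equation $F_M(u)=0$. The linearization $D_M$ is McLean's operator: a Dirac operator, the divergence, or $d$ on $\Lambda^2_+$.

Suppose that $M$ is locally a small graph $u_0$ in our chart along some compact set. The relative forms of the tubular neighborhood theorem and of Weinstein's theorem let us take the fibers vertical near that set. There we take
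$$F_M(u)=f(t,u_0+u,\nabla(u_0+u)). \tag{5.1}$$
(In the Dirac cases, local defining equations with the same linearization are patched by a partition of unity.)

**Lemma 5.2.** (a) *$D_M$ has a right inverse $P_M$ from sources to fields, bounded from $C^{l,\beta}$ to $C^{l+1,\beta}$ and from $L^q$ to $W^{1,q}$, $1<q<\infty$.*

(b) *Fields in $\ker D_M$ take arbitrary values at any finite set of interior points. In particular, we may arrange that $(P_Mg)(o)=0$ for all $g$.*

**Proof.** In the Dirac cases let $P_M=D_M^*(D_MD_M^*)^{-1}$, with Dirichlet conditions. A solution of the homogeneous problem has $D_M^*w=0$ and $w|_{\partial M}=0$. Its extension by zero vanishes by unique continuation, so the inverse exists. In the special Lagrangian case let $P_M=d\Delta^{-1}$, again with Dirichlet conditions.

In the coassociative case let $\mathcal G$ be the Green's operator of the Hodge Laplacian with absolute boundary conditions. Exact forms satisfy $g=dd^*\mathcal Gg$, and $d*d^*=0$. Hence $P_M=(1+*)d^*\mathcal G$ is a right inverse. In each case the bounds are the standard elliptic estimates [Mo].

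For (b), let $\ell$ be a combination of evaluations at the given points which annihilates $\ker D_M$. Then $\ell(u)=\ell(P_MD_Mu)$, so $|\ell(u)|\le C\|D_Mu\|_{L^q}$ for $q>p$. Thus $\ell(u)=\int_M\langle\sigma,D_Mu\rangle$ for some integrable $\sigma$, which we extend by zero to $M'$.

In the Dirac and special Lagrangian cases we get $D_M^*\sigma=0$ or $\Delta\sigma=0$ off the points, so $\sigma=0$ by unique continuation. In the coassociative case $\eta=d{*\sigma}$ is closed and anti-self-dual off the points, so it vanishes there by unique continuation. Since $\sigma\in L^1$, rescaling test forms shows that $\eta$ contains no derivatives of point masses. A closed 2-form with point mass coefficients is zero. In every case $\ell=0$. ∎

**Corollary 5.3.** *Each neighborhood of $\xi_0$ has a subordinate disc family over a neighborhood of $\pi(\xi_0)$, consisting of graphs in the chart.*

**Proof.** Solve $f(y+r(\tau,w),\nabla w)=0$ on $B$, with $w=Rg-(Rg)(0)$, by the implicit function theorem at $(y,r,g)=0$. Fix a small $r>0$ and restrict the graphs $y+r(\tau,w(\tau))$ to $|\tau|\le\frac12$. Elliptic regularity gives continuity in $C^\infty$. ∎

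Let $V_0$ be the set of $\phi$-planes whose base point and slope in the chart both have norm less than $\delta$. The point of the next result is that $\delta$ does not depend on $M$. Balls $B_s$ are taken in the coordinate $t$.

**Proposition 5.4.** *There is $\delta>0$, depending only on the chart, with the following property. Let $M$ be a $\phi$-domain, and let $Y\subset\operatorname{int}M-\{o\}$ be a compact set with tangent planes in $V_0$. Let $N_y$ be a disc family of graphs over a neighborhood of $\iota(Y)$, subordinate to $V_0$. For small $\rho$ put*
$$s=\rho^{1-3/(2p)},$$
*and take any points $a_j\in Y$ for which the balls $B_s(a_j)\subset M$ are disjoint. Write $N_j=N_{\iota(a_j)}$, and use $\tau=(t-t(a_j))/\rho$ as a coordinate on $B_s(a_j)$ and on $N_j$. Then $M$ and the $N_j$ have $C^{1,\beta}$ deformations $\tilde M$ and $\tilde N_j$ such that:*

(i) *$\tilde M$ has the same center as $M$ and is calibrated off the sets $\{\tau\in H_+\}$, and $\tilde N_j$ is calibrated off $\{\tau\in H_-\}$;*

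(ii) *$\tilde M$ and $\tilde N_j$ coincide over $|\tau|\le1$;*

(iii) *over the balls $B_s$ they are graphs of slope at most $1$. As $\rho\to0$ the deformations tend to zero in $C^0$, and in $C^{1,\beta}$ off these balls, uniformly in the choice of points.*

**Proof.** We write $C_0$ for constants depending only on the chart. Terms $o(\cdot)$ refer to $\rho\to0$ and may depend on $M$ and the family. Near $a_j$ let $M$ and $N_j$ be the graphs of $u_j^+$ and $u_j^-$. Use (5.1) on $N_j$ and near $Y$.

Put $\gamma=p-\frac12$ and $\langle\tau\rangle=1+|\tau|$. Let $\mathcal Y$ be the space of sources supported in $|\tau|\le s/\rho$, with norm
$$\|k\|=\sup_\tau\,\langle\tau\rangle^\gamma\big(|k(\tau)|+\langle\tau\rangle^\beta[k]_{\beta,B_{\langle\tau\rangle/2}(\tau)}\big).$$
Since $2<\gamma<p$, the usual estimates for the Newton potential give
$$|\nabla^i(\Gamma*k)|\le C_0\|k\|\langle\tau\rangle^{2-\gamma-i},\qquad i\le2,$$
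together with the corresponding Hölder bound. Let $\zeta$ be a cutoff supported in $\operatorname{int}B$ and equal to $1$ on $\frac12B$. Define
$$P_\rho k=D^*\big(\zeta(\rho\tau/s)\,\Gamma*k\big),\qquad \hat k(t)=\rho\,(P_\rho k)(\tau),\qquad e(k)=DP_\rho k-k .$$
As a function of $t$, the source $e(k)$ is supported in $\overline{B_s}-B_{s/2}$. Since $3\gamma/(2p)\geq5/4$,
$$\|e(k)\|_{C^{0,\beta}}\le C_0(\rho/s)^\gamma s^{-\beta}\|k\|\le C_0\rho^{9/8}\|k\|. \tag{5.2}$$

The unknown is a collection $\mathbf k=(k_j^\pm)$ in $\mathcal Y$ with $\sup\|k_j^\pm\|\le\epsilon$. Lemma 5.2 and the inverse function theorem give fields $v^+$ on $M$ and $v_j^-$ on $N_j$ with
$$F_M(v^+)=-\sum_je(k_j^+),\qquad v^+(o)=0,\qquad F_{N_j}(v_j^-)=-e(k_j^-).$$
They vanish when $\mathbf k=0$. By (5.2) and the disjointness of the balls, they are Lipschitz functions of $\mathbf k$, with values in $C^{1,\beta}$ and constant $o(\rho)$. This is uniform in $j$, because the $N_j$ lie in a compact family. Write $v_j^+=v^+$.

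We deform $M$ by $v^++\sum\hat k_j^+$ and $N_j$ by $v_j^-+\hat k_j^-$. With $F=F_M$ or $F_{N_j}$, put
$$q_j^\pm=F(v_j^\pm+\hat k_j^\pm)-F(v_j^\pm)-D\hat k_j^\pm .$$
As a function of $\tau$ this lies in $\mathcal Y$. The values of $F$ on the two deformations are $\sum_j(k_j^++q_j^+)$ and $k_j^-+q_j^-$.

By the fundamental theorem of calculus, $q=A_1\nabla\hat k+A_0\hat k$. Here $A_0$ is an average of the derivative of $f$ in $u$, and $A_1$ is an average of its derivative in $\nabla u$ minus the value of that derivative at the origin. In the norm $\|\cdot\|$ with $\gamma$ replaced by $0$, the jets at which these derivatives are evaluated have size at most $C_0(\delta+\epsilon)+o(1)$. In the same norm they are $C_0$-Lipschitz in $\mathbf k$. Also $\|\nabla\hat k\|\le C_0\|k\|$ and $\|\hat k\|\le C_0s\|k\|$. Therefore $q_j^\pm$ vanishes at $\mathbf k=0$, and its Lipschitz constant is at most
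$$C_0(\delta+\epsilon)+o(1). \tag{5.3}$$

On $|\tau|\le1$, the difference of the two graphs, divided by $\rho$, is
$$w_j=d_j+P(k_j^+-k_j^-),\qquad d_j=\rho^{-1}(u_j^+-u_j^-+v_j^+-v_j^-).$$
Since $u_j^+=u_j^-$ at $\tau=0$, we have $\|d_j\|_{C^{1,\beta}(B)}\le C_0\delta+o(1)$. Moreover $d_j$ is $o(1)$-Lipschitz in $\mathbf k$. Consider the system
$$k_j^\pm=S_\pm h_j-q_j^\pm,\qquad\text{where } h_j=\Pi\big(P(q_j^+-q_j^-)-d_j\big). \tag{5.4}$$
Its right side has norm at most $C_0\delta+o(1)$ at $\mathbf k=0$, and has a Lipschitz bound of the form (5.3). Choose $\epsilon$ small and then $\delta\ll\epsilon$, both in terms of $C_0$ alone. For small $\rho$, the contraction principle solves (5.4).

Since $k_j^\pm+q_j^\pm$ is supported in $H_\pm$, (i) holds. The estimates above give (iii). By Lemma 5.1(b), $w_j=h_j+d_j-P(q_j^+-q_j^-)$, so $\Pi w_j=0$. That is, $w_j=RDw_j$. Both graphs solve $f=0$ over $B$, and subtracting the two equations gives
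$$\|Dw_j\|_{C^{0,\beta}(B)}\le\big(C_0(\delta+\epsilon)+o(1)\big)\|w_j\|_{C^{1,\beta}(B)}.$$
Hence $w_j=0$, which is (ii). ∎

## 6. Sweeping in the Special Geometries.

We now compute the Green's measure of the manifold assembled from these pieces.

Decrease $\delta$ so that $L|z|^2\ge1$ over $|z|\le2\delta$, and call the resulting $V_0$ a **good neighborhood** of $\xi_0$. On graphs of slope at most $1$, the Laplacian is a uniformly elliptic operator in divergence form. Thus Harnack's inequality, the De Giorgi–Nash estimates [GT, Ch. 8], and the comparison of fundamental solutions with $|t|^{2-p}$ [LSW] all hold uniformly.

Let $\widehat{\mathcal C}_x$ be the closure of the set of pairs $(T_M,m_M)$, for the domains used to define $\mathcal C_x$.

**Proposition 6.1.** *For each good neighborhood $V_0$ there is $c>0$ with the following property. Let $N_y$, $y\in U$, be a disc family of graphs subordinate to $V_0$. Suppose $(T,m)\in\widehat{\mathcal C}_x$, and $\nu\le cm$ has compact support in $V_0\cap\pi^{-1}(U)$. Then there is $(T',m')\in\widehat{\mathcal C}_x$ with*
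$$T'=T+\int T_{\pi\xi}\,d\nu(\xi),\qquad m'\ge\int m_{\pi\xi}\,d\nu(\xi).$$

**Proof.** As in Remark 2.5, we may take $(T,m)=(T_M,m_M)$ and $\nu=\chi m_M$, with $\chi$ continuous on $\partial M$ and $0\le\chi\le c$. By a further approximation, $\chi$ has compact support in an open set $\Sigma\subset\partial M$, where $\overline\Sigma\ne\partial M$ and the tangent planes along $\overline\Sigma$ lie in $V_0\cap\pi^{-1}(U)$.

Push $\partial M$ slightly outward by a smooth non-negative function which is positive exactly on $\Sigma$. This gives a domain $M_1\supset M$. Put $E=\operatorname{int}M_1-M$, and choose a maximal collection of disjoint balls $B_s(a_j)\subset E$. Apply Proposition 5.4, with $Y=\overline E$, to slight enlargements of $M_1$ and of the discs.

Glue $\mathbf R^p-H_+$ to $\mathbf R^p-H_-$ along the open unit ball. The result is a Hausdorff manifold, because the two pieces contain disjoint parts of the unit sphere. In it fix a closed connected region $Z$ with compact smooth boundary, consisting of the two ends $\{|\tau|\ge5/2\}$ joined by a handle.

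Remove each $B_{3\rho}(a_j)$ from $\tilde M_1$, remove the corresponding ball from $\tilde N_j$, and join the two spheres by the scaled copy of $Z\cap\{|\tau|\le3\}$. By (i) and (ii) the result is calibrated, and hence smooth. Cut each $\tilde N_j$ off at the sphere $S_j=\{|\tau|=s/\rho\}$, and call the resulting $\phi$-domain $W^0$.

Let $Z_j$ be the part of $W^0$ attached along $\partial B_{3\rho}(a_j)\subset\tilde M_1$. Let $e_j$ and $l_j$ be the harmonic measures at $o$ of $S_j$ and of $Z_j\cap\partial W^0$. The coordinate $t$ on each $Z_j$ defines a projection $\mathrm{pr}:W^0\to M_1$.

*Step 1. We have $e_j\ge c\,l_j$, where $c>0$ depends only on the chart.*

Let $h$ be harmonic on $W^0$, equal to $1$ on $S_j$ and to $0$ on the rest of the boundary. Comparison with a fundamental solution gives $h\ge1-C_0|\tau|^{2-p}$ on the annulus in $\tilde N_j$. Thus $h\ge\frac12$ on a sphere of fixed $\tau$-radius. Harnack's inequality in $Z$ then gives $h\ge c$ on $\partial B_{3\rho}(a_j)\subset\tilde M_1$. By the maximum principle on $W^0-Z_j$, we get $h(o)\ge c\,l_j$.

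*Step 2. As $\rho\to0$, $T_{W^0}\to T_M$ and $\mathrm{pr}_*m_{W^0}\to m_M$.*

Let $w\in H^1_0(W^0)$. Since $w$ vanishes on each copy of $\partial Z$, we have $\int w^2\le C\rho^2\int|\nabla w|^2$ on each copy of $Z\cap\{|\tau|\le4\}$. Cutting $w$ off in the regions $3\le|\tau|\le4$ of $\tilde M_1$ therefore gives $w'\in H_0^1(M_1)$ with $\|\nabla w'\|_2\le C\|\nabla w\|_2$. This function equals $w$ on $M$ and vanishes on every $B_{3\rho}(a_j)$. Extend it by zero. Integration along rays gives
$$\int_{B_{3s}(a_j)}w'^2\le Cs^p\rho^{2-p}\int_{B_{3s}(a_j)}|\nabla w'|^2,\qquad\text{and}\quad s^p\rho^{2-p}=\rho^{1/2}. \tag{6.1}$$
On the annulus in $\tilde N_j$ we likewise have $\int w^2\le Cs^2\int|\nabla w|^2$. In particular $W^0$ has a uniform Poincaré inequality. Its volume is also bounded.

Let $\alpha$ be continuous on $G(\phi)$ and $\psi$ smooth on $M_1$. Solve $-\Delta h=\alpha$ on $W^0$ with boundary values $\psi\circ\mathrm{pr}$. Then $w=h-\psi\circ\mathrm{pr}$ is bounded in $H_0^1(W^0)$.

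The balls $B_{3s}(a_j)$ have bounded overlap and eventually cover any compact subset of $E$. By (6.1), every weak limit of $w'$ vanishes on $E$, and so belongs to $H_0^1(M)$. By (iii), the corresponding limit of $h$ solves $-\Delta h=\alpha$ on $M$, with boundary values $\psi$. Interior estimates give convergence at $o$, and (2.1) proves the claim.

*Step 3. Choice of the discs.*

By Step 2, $\sum l_j[a_j]\to m_M$ on functions with compact support in $\operatorname{int}M_1\supset\Sigma$. Since $m_M$ has no atoms, $\max l_j\to0$. As $c\,l_j\le e_j\le l_j$ and $\chi\le c$, there are index sets $J$, depending on $\rho$, with
$$\sum_{j\in J}e_j[a_j]\to\chi m_M. \tag{6.2}$$
To find them, divide a neighborhood of $\operatorname{supp}\chi$ into small sets with $m_M$-null boundaries, and in each set select indices until the required mass is reached. Let $W$ be obtained from $W^0$ by restoring the outer part of $\tilde N_j$ for each $j\in J$.

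*Step 4. The solution of $-\Delta w=1$, $w|_{\partial W}=0$, is bounded independently of $\rho$.*

Let $Q$ be the complement in $M$ of a small open neighborhood of $\overline\Sigma$, so that $Q\cap\partial M\neq\emptyset$. On $W-Q$ the function $w+|z|^2$ is subharmonic. Hence $\sup_Ww\le C+\sup_Qw$.

Let $h$ be harmonic on the deformed copy of $M$, with fixed smooth boundary values in $[0,1]$ which equal $1$ on $\Sigma$ and $0$ on $Q\cap\partial M$. By the strong maximum principle and (iii), $h\le\theta<1$ on $Q$, with $\theta$ independent of $\rho$. On $M$ we have $w\le C+h\sup_Ww$. Thus $\sup_Ww\le2C/(1-\theta)$.

*Step 5. Conclusion.*

Let $\alpha$ and $\psi$ be continuous on the Grassmann bundle of $X$. Solve $-\Delta w=\alpha$ on $W$, with $w=\psi$ on $\partial\tilde N_j$ for $j\in J$, and $w=0$ on the rest of $\partial W$. By Step 4, $w$ is uniformly bounded.

Let $w_j$ solve the same equation on the whole disc $\tilde N_j$, with boundary values $\psi$. The difference $w-w_j$ is bounded and harmonic on $|\tau|>3$, and it vanishes on $\partial\tilde N_j$. Hence it is $O((\rho/s)^{p-2})$ on $S_j$.

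The coefficients and right side of the equation for $w_j$ converge boundedly, off the center, to those on $N_j$. The De Giorgi–Nash estimates and compactness of the family therefore give
$$w=T_{\iota(a_j)}(\alpha)+m_{\iota(a_j)}(\psi)+o(1)\qquad\text{on }S_j,$$
uniformly in $j\in J$. Applying (2.1) on $W^0$, and using Step 2 and (6.2), we get
$$w(o)\to T_M(\alpha)+\int\big(T_{\pi\xi}(\alpha)+m_{\pi\xi}(\psi)\big)\,d\nu(\xi).$$
On the other hand, $w(o)$ equals $T_W(\alpha)$ plus the integral of $\psi$ against a restriction of $m_W$. So any subsequential limit of $(T_W,m_W)$ is the required pair. ∎

Shrinking the discs to their centers gives the following. It lets us turn tangent planes without changing $T$.

**Corollary 6.2.** *Let a disc family over $U$ be subordinate to $V_0$, and let $\sigma(y)$ be the tangent plane of $N_y$ at $y$. For $(T,m)$ and $\nu$ as above, there is $(T,m')\in\widehat{\mathcal C}_x$ with $m'\ge\sigma_*\pi_*\nu$.*

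**Proof of Theorem 2.4 in the special geometries.** Take a plane in $V$ over $y_0$ and a good neighborhood $V_*$ of it. Corollary 5.3 gives a family of graphs $N_y$, $y\in U$, subordinate to $V\cap V_*$. Let $T\in\mathcal C_x$, and let $0\ne\nu\le\mu_T$ have compact support in $U$.

We first show that the sweep of $T$ by some non-zero $\nu'\le\nu$ lies in $\mathcal C_x$. Choose $m$ with $(T,m)\in\widehat{\mathcal C}_x$, and lift $\nu$ to a measure $\hat\nu\le m$. Take $\xi\in\operatorname{supp}\hat\nu$ and put $y=\pi\xi$.

The fiber $\pi^{-1}(y)$ is connected, since it is an orbit of $\mathrm{SU}(p)$, $G_2$ or $\mathrm{Spin}(7)$. So there are good neighborhoods $V_1\ni\xi,\ V_2,\dots,V_l=V_*$ in which consecutive members meet over $y$. By Corollary 5.3, each $V_i\cap V_{i+1}$ has a subordinate disc family near $y$.

Restrict $\hat\nu$ to a small neighborhood of $\xi$. Apply Corollary 6.2 with these $l-1$ families in turn, and then apply Proposition 6.1 with the family $N_y$. At each step the measure is multiplied by a positive constant, and its projection to $X$ is otherwise unchanged. This produces $\nu'$.

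Now the set of $\nu'\le\nu$ whose sweep lies in $\mathcal C_x$ is compact. Take one of maximal mass, and let $T'$ be its sweep. By (2.2), $\nu-\nu'\le\mu_{T'}$. If $\nu'\ne\nu$, the argument above applied to $T'$ contradicts maximality. ∎

## 7. Embedded Balls.

The $\phi$-domains constructed so far have complicated topology. It can be removed because sets of codimension two are polar.

**Proposition 7.1.** *Let $M$ be a $\phi$-domain in $\Omega$ centered at $x$. Then $T_M=\lim T_{M_i}$ for $\phi$-domains $M_i$ in $\Omega$, centered at $x$, which are diffeomorphic to closed balls. In the special geometries the $M_i$ can be taken to be embedded balls.*

**Proof.** We use three standard facts. Removing a closed polar set does not change the Green's function. Green's functions converge under exhaustion. The measure $G\,d\mathrm{vol}$ of a covering space pushes forward to that of the base.

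Triangulate $M$ with $o$ inside a $p$-simplex, and remove the $(p-2)$-skeleton from $\operatorname{int}M$. The universal cover of the remainder is a tree of open simplices joined along open faces. It is exhausted by boundary connected sums of balls, which are balls. This proves the first statement.

Now let $M$ be a ball in a special geometry. The pairs $a\ne b$ with $\iota(a)=\iota(b)$ form a compact set, and in each pair we may suppose $b\ne o$. Apply Lemma 5.2(b) on a slightly larger domain. It gives elements of $\ker D_M$ which vanish at $a$ and $o$ and have any prescribed value at $b$. By compactness, a finite-dimensional space of such fields suffices for transversality at all pairs.

By Lemma 5.2(a), this space is tangent to a smooth family of calibrated immersions fixing the center. Sard's Theorem gives an arbitrarily close member which is self-transverse and for which $o$ is not a double point. Its double set $\Lambda\subset M$ is a finite union of manifolds of dimension at most $2p-n\le p-3$.

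Identify $(M,o)$ with $(B,0)$. The set $\{\lambda a:a\in\Lambda,\ \lambda\ge1\}$ is closed, and it is polar, being a smooth image of dimension at most $p-2$. Its complement in $\operatorname{int}B$ is star-shaped, and so is exhausted by smooth closed balls. The immersion is injective on each of them. ∎

## 8. Examples.

**Example 8.1. Theorem 3.2 fails without a strictly $\phi$-plurisubharmonic function.** Let $X$ be the blow-up of $\mathbf C^2$ at a point, with a Kähler form $\phi$ and exceptional curve $E$. This manifold is $\phi$-convex. Give $\mathcal O(E)$ a metric for which the canonical section $\sigma$ has $|\sigma|\le1$, with equality off a compact set. Its curvature form $\theta$ has compact support, and $\int_E\theta<0$.

For $x\notin E$, the Poincaré–Lelong formula gives $(G_M[M])(\theta)\ge\log|\sigma(x)|$ for every $\phi$-domain centered at $x$. If $T$ is a Green's current with pole $x$, then so is $T+\lambda[E]$ for $\lambda>0$. For large $\lambda$ it violates this inequality.

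**Example 8.2. Corollary 3.3 fails for the quaternionic calibration.** Connected $\phi$-submanifolds of $\mathbf H^2$ lie in affine quaternionic lines [G]. Let $K=\{|q_1|=|q_2|=1\}$ and $x=(\frac12,0)$. Two applications of the maximum principle show that $x\in\widehat K$.

Put $q=q_1-\frac12$. The functions $\operatorname{Re}q$ and $4(\operatorname{Re}q)^2-|q|^2$ are harmonic on every quaternionic line. A sequence as in Corollary 3.3 would therefore give a line $\ell$ through $x$, and a probability measure on $K\cap\ell$ for which both functions have mean zero.

Since $\ell$ meets $K$, it has the form $q_2=aq$ with $a\ne0$. On $K\cap\ell$, both $|q|=1/|a|$ and $\operatorname{Re}q=\frac34-|q|^2$ are constant. Thus $\operatorname{Re}q=0$ there, and the second function equals $-\frac34$. This is a contradiction.

**Example 8.3. The whole boundary cannot always be brought near $K$.** Let $\phi=\omega^k/k!$ on $\mathbf C^k\times\mathbf C^k$. Let $S$ be the unit sphere of $\mathbf C^k$, with closed hemispheres $S^\pm$. Following a familiar construction for $k=1$, put
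$$K=(S^+\times\{0\})\cup(S^-\times S).$$
The hull contains $S\times\{0\}$, and hence the origin.

Suppose a $\phi$-domain $M$ has its boundary in a small neighborhood of $K$, and let $z:M\to\mathbf C^k$ be the first projection. Each component of $\partial M$ is mapped near a single hemisphere, so $z$ has degree zero about $0$. The fiber $z^{-1}(0)$ is compact and analytic, hence finite, and each of its points has positive local degree. It is therefore empty, and $M$ misses the origin.

## Appendix: The Poisson–Jensen Inequality.

We prove (3.1) by sup-convolution, as in [AFS], followed by the smoothing of Greene and Wu [GW].

**Proposition A.1.** *Let $u$ be bounded and upper semicontinuous on $\Omega$, with $Lu+\alpha\ge0$. Then $u(x)\le T(\alpha)+\mu_T(u)$ for every Green's measure $T$ supported over $\Omega$ with pole $x\in\Omega$.*

**Proof.** We work near the compact set $\{x\}\cup\pi(\operatorname{supp}T)$, which carries $\mu_T$. For small $\epsilon$ the function
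$$u_\epsilon(y)=\sup_z\{u(z)-d(y,z)^2/2\epsilon\}$$
is Lipschitz and semiconvex there, and $u_\epsilon\downarrow u$ as $\epsilon\downarrow0$. If the supremum is attained at $y^*$ and $d=d(y,y^*)$, then $d=O(\sqrt\epsilon)$ and $d^2/4\epsilon\le u_{2\epsilon}(y)-u_\epsilon(y)$.

Suppose $\psi$ touches $u_\epsilon$ from above at $y$. Let $\mathsf P$ be parallel transport from $y^*$ to $y$, and put $\Phi=\exp_y\circ\,\mathsf P\circ\exp_{y^*}^{-1}$. Then $\psi(\Phi z)+d(\Phi z,z)^2/2\epsilon$ touches $u$ from above at $y^*$. At that point the first term has Hessian $\mathsf P^*\operatorname{Hess}\psi$. By the second variation formula, the second term has Hessian at most $Cd^2/\epsilon$.

Since $\phi$ is parallel, $\mathsf P$ preserves $\phi$-planes. Alexandrov's Theorem now gives, at almost every point and for all $\phi$-planes there,
$$Lu_\epsilon+\alpha\ge-e_\epsilon,\qquad e_\epsilon=C(u_{2\epsilon}-u_\epsilon)+o(1).$$
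The functions $e_\epsilon$ are continuous and uniformly bounded, and they tend to $0$ pointwise.

Fix $\epsilon$. For a radial mollifier $\kappa$ define the smooth function
$$f_\eta(y)=\int_{T_yX}u_\epsilon(\exp_y\eta v)\,\kappa(|v|)\,dv .$$
If $v$ is parallel along a unit speed geodesic $\gamma$, the curve $\exp_\gamma(\eta v)$ has acceleration $O(\eta)$. Its velocity differs by $O(\eta^2)$ from the parallel transport of $\gamma'$. Since $u_\epsilon$ is Lipschitz and semiconvex, the mean of $|\operatorname{Hess}u_\epsilon|$ over an $\eta$-ball is $O(1/\eta)$.

Semiconvexity also allows Fatou's Lemma to be applied to second difference quotients along $\gamma$. Summing over an orthonormal basis of a $\phi$-plane, we obtain $Lf_\eta+\alpha\ge-e_\epsilon-o(1)$, uniformly as $\eta\to0$. Integrate this against $T$ and let $\eta\to0$. The result is
$$u_\epsilon(x)\le T(\alpha)+\mu_T(u_\epsilon)+T(e_\epsilon).$$
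Now let $\epsilon\to0$ and use dominated convergence. ∎
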